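\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Inviscid resistive magnetohydrodynamics]{Global entropy solutions with large data for planar inviscid resistive magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the work of DiPerna, compensated compactness has provided global entropy solutions with large data for the one-dimensional isentropic Euler equations. For an electrically conducting gas, the one-dimensional large-data theory has relied on viscosity, and the inviscid resistive equations have been solved globally only near constant states. We prove that these equations, with or without Hall effect, possess global entropy solutions for all periodic data of finite energy and every adiabatic exponent $\gamma>1$, provided that the conductivity tends to zero with the density. The decay may be arbitrarily slow, and the conductivity may be constant above any positive density. Without this condition, in particular for constant conductivity, we obtain global solutions whose fluxes obey the constitutive relations almost everywhere outside the vacuum. The proof carries over to an inviscid system the separation of hyperbolic and parabolic variables that Druet used for viscous gas mixtures. An interaction estimate between two entropies then confines the loss of compactness to the vacuum.
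\end{abstract}

\maketitle

\section{Introduction: The planar equations of an inviscid gas with finite electrical conductivity}

We study a barotropic, electrically conducting gas whose state depends on time and on one Cartesian coordinate $x$. The mass density is $\rho$, the velocity is $(u,v)\in\R\times\R^2$, and the magnetic field is $(a,b)\in\R\times\R^2$. The longitudinal field $a$ is a given constant. The six unknowns $\rho,u,v,b$ obey
\begin{align}
\label{mass} \partial_t\rho+\partial_x(\rho u)&=0,\\
\label{mom} \partial_t(\rho u)+\partial_x\big(\rho u^2+p(\rho)+\tfrac12|b|^2\big)&=0,\\
\label{trans} \partial_t(\rho v)+\partial_x(\rho u v-a\,b)&=0,\\
\label{ind} \partial_t b+\partial_x(u\,b-a\,v)&=\partial_x\big(\mathsf Z(\rho)\,\partial_x b\big).
\end{align}
Up to a rotation, $j:=\partial_xb$ is the electric current. The resistivity matrix is
\[
\mathsf Z(\rho)=\frac{1}{\sigma(\rho)}\,\mathsf I+\frac{\beta}{\rho}\,\mathsf J,\qquad \mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
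\]
where $\sigma$ is the conductivity and the constant $\beta\in\R$ accounts for the Hall effect. Classical resistive magnetohydrodynamics is the case $\beta=0$. The pressure is $p(\rho)=\kappa\rho^\gamma$ with $\gamma>1$. We set $\vartheta:=(\gamma-1)/2$ and choose the units so that $\kappa=\vartheta^2/\gamma$. The energy density is
\[
E=\tfrac12\rho\,(u^2+|v|^2)+\frac{p(\rho)}{\gamma-1}+\tfrac12|b|^2,
\]
and smooth solutions lose energy at the Joule rate $|j|^2/\sigma(\rho)$. For $b=v=0$ the system reduces to the isentropic Euler equations, so a global theory has to allow for shocks and for vacuum.

Where the density is small, the energy gives no information on the velocities in \eqref{ind}. We therefore rewrite this equation. For periodic solutions, the mean value $\bar b$ of $b$ is conserved, and $b=\bar b+\partial_x\alpha$ with a periodic potential $\alpha$. After adding a suitable function of time to $\alpha$, integration of \eqref{ind} gives Ohm's law
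\begin{equation}\label{ohm0}
\partial_t\alpha+u\,b-a\,v=\mathsf Z(\rho)\,j .
\end{equation}
We multiply by $\rho$ and use \eqref{mass} to obtain
\begin{equation}\label{ohm}
\partial_t(\rho\alpha)+\partial_x(\rho u\alpha)=\frac{\rho}{\sigma(\rho)}\,j+\beta\,\mathsf Jj+a\,\rho v-\rho u\,\bar b .
\end{equation}
This balance law is meaningful at finite energy. It implies \eqref{ind} wherever the density stays away from zero (Remark \ref{rem:ind}).

\medskip
\textbf{The initial-value problem.} Let $\T=\R/\mathbb Z$ and $Q_T=\T\times]0,T[$. We prescribe measurable initial values $\rho^0\ge0$, $u^0$, $v^0$, $b^0$ such that
\begin{equation}\label{data}
M:=\int_\T\rho^0\,dx>0,\qquad E_0:=\int_\T E(\rho^0,u^0,v^0,b^0)\,dx<+\infty .
\end{equation}
Then $\bar b:=\int_\T b^0\,dx$, and $\alpha^0$ is the primitive of $b^0-\bar b$ with mean value zero.

\begin{definition}
We call $(P)$ the problem of solving \eqref{mass}, \eqref{mom}, \eqref{trans}, \eqref{ohm}, with $b=\bar b+\partial_x\alpha$ and $j=\partial_xb$, for these initial values.
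\end{definition}

\textbf{Some notations.} We write $\|\cdot\|_s$ for the norm of $L^s(\T)$, $L^s_tX$ for $L^s(0,T;X)$, and $\iint$ for the integral over $Q_T$. The subscripts $t,x$ denote derivatives, and $u_\pm=\max\{\pm u,0\}$. We use the abbreviations
\[
c:=\rho^\vartheta,\qquad W:=|u|+c,\qquad r:=\frac{2\gamma}{\gamma+1}\in\,]1,2[ .
\]
Note that $\rho c^2=\rho^\gamma$, so that $\rho W^2\le CE$. For a density $\rho$ on $Q_T$, we let $Q^+:=\{\rho>0\}$ and call $Q^0:=\{\rho=0\}$ the vacuum.

\section{The main result}

\subsection{State of the art}

For the isentropic Euler equations, DiPerna \cite{diperna} obtained the first global entropy solutions with arbitrary bounded data, using the compensated compactness method of Murat and Tartar \cite{murat,tartar}. Ding, Chen and Luo \cite{dcl}, Lions, Perthame and Tadmor \cite{lpt}, and Lions, Perthame and Souganidis \cite{lps} extended the result to all $\gamma>1$. The theory for data of finite energy is due to LeFloch and Westdickenberg \cite{lw} and to Chen and Perepelitsa \cite{cp}. All these works depend on an infinite family of entropies, which systems of more than two equations do not in general possess.

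For planar magnetohydrodynamics \emph{with viscosity}, global large solutions are well understood. We refer to Chen and Wang \cite{chenwang} and, for data with vacuum, to Fan, Huang and Li \cite{fhl}. Their estimates are not uniform in the viscosity. The work closest to ours in method is that of Marroquin \cite{marroquin}, who applies the framework of \cite{cp} to an inviscid limit of a planar magnetohydrodynamic model. There, further parameters vanish together with the viscosity, and the limit decouples: the gas solves the Euler equations without Lorentz force.

Without viscosity, global smooth solutions exist near suitable constant states. See Kawashima \cite{kawashima} for the one-dimensional theory, and Li and Qiao \cite{liqiao} for a recent multidimensional result on the inviscid resistive system. Feireisl and Li \cite{feireislli} construct infinitely many weak solutions of inviscid magnetohydrodynamics by convex integration. Their construction needs several space dimensions and does not produce planar flows. One may also relax the notion of solution and admit a Reynolds stress that is constrained only by the energy, as in \cite{bfh} for the Euler equations. The momentum flux is then not identified anywhere.

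We know of no earlier result that gives global weak solutions of the coupled system \eqref{mass}--\eqref{ind} for large data. Our approach comes from a different subject. For viscous gas mixtures with Maxwell--Stefan diffusion, Druet \cite{druet} parametrises the state space along the curves on which the dissipation degenerates. The variable that labels the curves obeys a gradient estimate which survives the vacuum. It can then be treated as a parameter in the compactness theory for a single barotropic fluid. We use this idea, with compensated compactness in the place of Lions' argument for viscous fluids. Two more features are taken from \cite{druet}: an asymptotic condition on the transport coefficient at low density, and a notion of generalised solution whose fluxes are identified outside the vacuum.

\subsection{The conditions on the conductivity}

We always assume that
\begin{enumerate}
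\item[(B1)] $\sigma\in C([0,+\infty[)\cap C^\infty(]0,+\infty[)$, and $\sigma(\rho)>0$ for $\rho>0$;
\item[(B2)] $\rho^2/\sigma(\rho)\to0$ as $\rho\to0$, and there are $\sigma_1,\sigma_2>0$ with $\sigma_1\le\sigma(\rho)\le\sigma_2\,\rho$ for $\rho\ge1$.
\end{enumerate}
A constant conductivity satisfies both. They imply that $\rho/\sqrt{\sigma(\rho)}$ extends continuously by zero to $\rho=0$, and that
\begin{equation}\label{growth}
\sigma(\rho)+\frac{\rho}{\sqrt{\sigma(\rho)}}\le C\,(1+\rho).
\end{equation}
The condition at low density states that empty space does not conduct:
\begin{enumerate}
\item[(B3)] $\sigma(0)=0$.
\end{enumerate}
The Drude law $\sigma=\sigma_1\rho$ satisfies (B1)--(B3), and so does $\sigma=\sigma_\infty\,\rho/(\rho+\rho_1)$ with $\sigma_\infty,\rho_1>0$. For any $\rho_1>0$, a constant conductivity can be modified on $[0,\rho_1[$ alone so that (B1)--(B3) hold.

\subsection{Main result}

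We first recall the weak entropies of the Euler equations \cite{lpt}. Let $\omega$ be the probability measure on $[-1,1]$ with density proportional to $(1-z^2)^\lambda$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$. For $\psi\in C(\R)$, set
\begin{equation}\label{pairs}
\eta^\psi=\rho\int\psi(u+zc)\,d\omega(z),\qquad q^\psi=\rho\int(u+\vartheta zc)\,\psi(u+zc)\,d\omega(z).
\end{equation}
For smooth $\psi$, we let $\ell^\psi=\int\psi'(u+zc)\,d\omega(z)$. We denote by $\Psi$ the set of smooth convex functions $\psi$ such that $\psi''$ has compact support.

We say that $\partial_tU+\partial_xH=S$ holds with initial value $U^0$ if
\[
-\iint(U\varphi_t+H\varphi_x)-\int_\T U^0\varphi(\cdot,0)\,dx=\iint S\varphi\qquad\text{for all }\varphi\in C_c^\infty(\T\times[0,T[).
\]
Inequalities are understood in the same way, with $\varphi\ge0$.

A \emph{generalised solution} of $(P)$ in $Q_T$ consists of measurable fields $\rho\ge0$, $u$, $v$, $\alpha$, with $u=0$ and $v=0$ on $Q^0$, and of momentum fluxes $\Pi\in L^1(Q_T)$, $\Theta\in L^1(Q_T;\R^2)$, with the following properties.
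\begin{enumerate}[(i)]
\item We have $\rho\in L^{\gamma+1}(Q_T)$, $\alpha\in L^\infty_tH^1$ and $b=\bar b+\alpha_x\in L^2_tW^{1,r}$. The current $j=b_x$ vanishes almost everywhere on $\{\sigma(\rho)=0\}$. On this set, quotients by $\sigma(\rho)$ are read as zero.
\item The function $\Pi':=\Pi-\rho u^2-p(\rho)-\frac12|b|^2$ is nonnegative, and for almost all $t$
\begin{equation}\label{energyineq}
\int_\T\big(E+\tfrac12\Pi'\big)(x,t)\,dx+\int_{Q_t}\frac{|j|^2}{\sigma(\rho)}\le E_0 .
\end{equation}
\item The equations \eqref{mass}, \eqref{ohm} and
\begin{equation}\label{weakmom}
\partial_t(\rho u)+\partial_x\Pi=0,\qquad \partial_t(\rho v)+\partial_x\Theta=0
\end{equation}
hold with the initial values $\rho^0$, $\rho^0\alpha^0$, $\rho^0u^0$, $\rho^0v^0$.
\item For each $\psi\in\Psi$ there are $G^\psi,F^\psi\in L^1(Q_T)$ such that $\partial_t\eta^\psi+\partial_xG^\psi\le F^\psi$, with initial value $\eta^\psi(\rho^0,u^0)$.
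\item Almost everywhere in $Q^+$,
\begin{equation}\label{closure}
\Pi=\rho u^2+p(\rho)+\tfrac12|b|^2,\quad \Theta=\rho uv-a\,b,\quad G^\psi=q^\psi,\quad F^\psi=-\ell^\psi\,b\cdot j .
\end{equation}
\end{enumerate}
We call it an \emph{entropy solution} if \eqref{closure} holds almost everywhere in $Q_T$. In that case \eqref{mass}, \eqref{mom}, \eqref{trans} and \eqref{ohm} hold in the usual sense of distributions. A generalised solution whose vacuum has measure zero is an entropy solution.

\begin{theorem}\label{MAIN}
Let $\gamma>1$ and $a,\beta\in\R$. Assume {\rm (B1)}, {\rm (B2)} and \eqref{data}.
\begin{enumerate}[(a)]
\item There are fields on $\T\times]0,+\infty[$ which form a generalised solution of $(P)$ in $Q_T$ for every $T>0$. They are the limit, along a sequence $\e\to0$, of smooth solutions of the viscous system \eqref{r1}--\eqref{r5}. The density and the momentum $\rho u$ converge almost everywhere, and the magnetic field converges almost everywhere outside the vacuum.
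\item If {\rm (B3)} holds as well, then this limit is a global entropy solution. Moreover, $\sqrt{\rho^\e}\,u^\e$ and $b^\e$ converge strongly in $L^2(Q_T)$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:ind}
On every open set where $\rho$ is bounded below by a positive constant, a generalised solution satisfies \eqref{ohm0} almost everywhere and \eqref{mass}--\eqref{ind} in the sense of distributions. We prove this at the end of the paper.
\end{remark}

\begin{remark}
If $\sigma(0)>0$ and the vacuum has positive measure, we do not prove that \eqref{closure} holds in the vacuum, and we do not know whether it does. We also make no claim about uniqueness or about a local form of \eqref{energyineq}.
\end{remark}

\begin{remark}
The viscous system is uniquely solvable, and it preserves the class in which $\rho,b$ are even and $u,v,\alpha$ are odd in $x$. By reflection, the theorem therefore covers a slab between impermeable, perfectly conducting walls, where $\rho u=0$ and $\alpha=0$.
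\end{remark}

\textbf{Structure of the paper.} Section \ref{IDEAS} explains the strategy. Section \ref{ENT} contains the facts about entropy pairs that we need. Section \ref{REG} solves the viscous system and derives the uniform bounds. Section \ref{PROOF} passes to the limit.

\section{Main ideas}\label{IDEAS}

\subsection{Re-parametrisation of the state space}

Apart from the velocities, the conserved quantities per unit mass are the volume $V=1/\rho$ and the magnetic flux $Y=b/\rho$. The corresponding energy is the strictly convex function
\[
h(V,Y)=\frac{\kappa}{\gamma-1}\,V^{1-\gamma}+\frac{|Y|^2}{2V}.
\]
The Joule rate is a quadratic form in the gradient of $\partial_Yh$. It therefore vanishes on the direction which $D^2h$ maps onto the $V$-axis, and this is the radial direction $(V,Y)$. Following \cite{druet}, we move the state along the integral curve of this direction until the gas pressure takes a reference value, say $p(1)$. The curves are rays, and the normalised state is $(1,b)$. In the coordinates $(\rho,b)$, the total pressure is
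\[
\mathscr P(\rho,b)=-\partial_Vh=p(\rho)+\tfrac12|b|^2 .
\]
As for mixtures, it increases along each curve. Here the geometry is simpler, and $\partial_\rho\mathscr P$ does not depend on $b$. Thus all curves carry the same $2\times2$ system and the same entropies \eqref{pairs}. The entropy balances contain $b$ only through the force $f=-b\cdot j$. They do not contain $\partial_tb$, which we could not estimate.

\subsection{A robust estimate}

By H\"older's inequality and \eqref{growth},
\begin{equation}\label{robust}
\|j\|_r^2\le\|\sigma(\rho)\|_\gamma\int_\T\frac{|j|^2}{\sigma(\rho)}\,dx\le C\,(1+\|\rho\|_\gamma)\int_\T\frac{|j|^2}{\sigma(\rho)}\,dx .
\end{equation}
So the normalised variable has a spatial gradient, whether the density vanishes or blows up. In particular, the force is integrable. Under (B3), the same inequality shows that the force is small on sets where the density is small.

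\subsection{Proving compactness}

The force per unit mass $f/\rho$ is not controlled, and neither is $uf$. We therefore have no uniform invariant region, and we lack the bound on $\rho|u|^3$ used in \cite{cp}. Three steps replace these tools.

First, entropies with bounded $\psi'$ only require $f\in L^1$. They give Tartar's commutation relation, and we show that this relation itself forces the Young measure to have a finite cubic moment. Hence $\rho$ and $\rho u$ converge almost everywhere.

Second, Ohm's law \eqref{ohm} gives compactness in time of $\rho\alpha$. Together with \eqref{robust}, this yields the convergence of $b$ outside the vacuum.

Third, a vanishing amount of very fast gas may still leave a defect in the limit of $\rho u^2$. Entropies supported at large velocities show that the $x$-derivative of this defect is bounded by the force acting in the vacuum. Their interaction with an entropy supported at moderate velocities shows that the defect vanishes where there is matter. Under (B3), no force acts in the vacuum. The defect is then constant in $x$, and so it vanishes everywhere.

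\section{Analysis of the entropy pairs}\label{ENT}

The first two lemmas are computations with \eqref{pairs}, of the kind found in \cite{lpt,lps,cp}.

\begin{lemma}\label{balance}
Let $\rho>0$ and $u$ be smooth solutions of
\[
\rho_t+(\rho u)_x=\e\rho_{xx},\qquad (\rho u)_t+(\rho u^2+p)_x=\e(\rho u)_{xx}+f .
\]
Then, for every smooth $\psi$,
\begin{equation}\label{entbal}
\partial_t\eta^\psi+\partial_xq^\psi=\e\,\partial_x^2\eta^\psi+S^\psi,\qquad S^\psi:=\ell^\psi f-\e D^\psi,
\end{equation}
where
\[
D^\psi=\rho\int\psi''(u+zc)\,\big[(u_x+zc_x)^2+(1-z^2)\,c_x^2\big]\,d\omega(z).
\]
In particular $|D^\psi|\le\sup|\psi''|\,\rho\,(u_x^2+c_x^2)$, and $D^\psi\ge0$ if $\psi$ is convex.
\end{lemma}

\begin{proof}
By \cite{lpt}, $(\eta^\psi,q^\psi)$ is an entropy pair of the Euler equations. Write $\eta^\psi=\rho\,g(\rho,u)$, and multiply the system by the gradient of $\eta^\psi$ with respect to $(\rho,\rho u)$. This gives \eqref{entbal} with $\ell^\psi=g_u$ and
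\begin{align*}
D^\psi&=(2g_\rho+\rho g_{\rho\rho})\,\rho_x^2+2\rho g_{\rho u}\,\rho_xu_x+\rho g_{uu}\,u_x^2\\
&=\rho\int\psi''\,(u_x+zc_x)^2\,d\omega+\vartheta(\vartheta+1)\,\rho^{\vartheta-1}\rho_x^2\int z\,\psi'\,d\omega .
\end{align*}
Since $2(\lambda+1)=(\vartheta+1)/\vartheta$, integration by parts in $z$ gives $\int z\psi'\,d\omega=\frac{\vartheta c}{\vartheta+1}\int(1-z^2)\psi''\,d\omega$. Finally, $\vartheta^2\rho^{2\vartheta-1}\rho_x^2=\rho c_x^2$.
\end{proof}

\begin{lemma}\label{bounds}
Let $\mu:=\min\{1,\lambda+1\}\in\,]\frac12,1]$ and $\psi\in C(\R)$.
\begin{enumerate}[(a)]
\item If $\psi$ is supported in $[-K,K]$, then $\eta^\psi=q^\psi=0$ for $|u|>K+c$, and
\[
|\eta^\psi|\le C_\psi\,\rho\,(1+c)^{-\mu},\qquad |q^\psi|\le C_\psi\,\rho\,(1+c)^{1-\mu}.
\]
\item If $\psi$ is odd and nondecreasing, then, with $C$ depending only on $\gamma$,
\[
|\eta^\psi|\le\rho\,\psi(W),\qquad C^{-1}\rho W\psi(W/2)\le q^\psi\le C\rho W\psi(W).
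\]
\item If $\psi\in\Psi$, then
\[
|\eta^\psi|+\big|q^\psi-\psi'(+\infty)\,\rho u_+^2-\psi'(-\infty)\,\rho u_-^2\big|\le C_\psi\,(\rho+\rho|u|+\rho^\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a). The set $\{z:|u+zc|\le K\}$ is an interval of length $2K/c$, which misses $[-1,1]$ if $|u|>K+c$. Moreover, $\omega(I)\le C\min\{1,|I|^\mu\}$ for every interval $I$.

Ad (b). The upper bounds are immediate. Since $q^\psi$ is even in $u$, we may assume $u\ge0$. Then
\[
\frac{q^\psi}{\rho}=\int_0^1\Big(u\,\big[\psi(u+zc)+\psi(u-zc)\big]+\vartheta zc\,\big[\psi(u+zc)-\psi(u-zc)\big]\Big)\,d\omega(z).
\]
Both brackets are nonnegative. If $u\ge zc$, the first is at least $\psi(u+zc)$. Otherwise the second is. For $z\ge\frac12$, the integrand is therefore at least $\frac14\min\{1,\vartheta\}\,W\psi(W/2)$.

Ad (c). The function $\psi$ is Lipschitz, and affine on each side of some interval $[-K,K]$. Hence $|q^\psi-u\eta^\psi|\le C\rho c^2$ and $|\eta^\psi-\rho\psi(u)|\le C\rho c$. The latter difference vanishes for $|u|>K+c$, because $\omega$ is symmetric. It follows that $|q^\psi-\rho u\psi(u)|\le C\rho c\,(1+c)$. We conclude with $|u\psi(u)-\psi'(+\infty)u_+^2-\psi'(-\infty)u_-^2|\le C|u|$.
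\end{proof}

Let $\mathbb H$ be the half-plane $\{(\rho,u):\rho>0\}$ with one point added for the vacuum. At this point $\rho$, $\rho W^k$, $\eta^\psi$ and $q^\psi$ are set to zero. We write $\langle\cdot\rangle$ for integration with respect to a probability measure $\nu$ on $\mathbb H$. We quote the following reduction theorem of Chen and Perepelitsa \cite[Sections 5--7]{cp}, which builds on \cite{lpt,lps,lw}.

\begin{theorem}\label{reduction}
Let $\gamma>1$. Suppose that $\langle\rho^{\gamma+1}+\rho W^3\rangle<+\infty$ and that
\begin{equation}\label{tartar}
\langle\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\rangle=\langle\eta^{\psi_1}\rangle\langle q^{\psi_2}\rangle-\langle\eta^{\psi_2}\rangle\langle q^{\psi_1}\rangle\quad\text{for all }\psi_1,\psi_2\in C_c^\infty(\R).
\end{equation}
Then $\nu$ is a Dirac mass, possibly at the vacuum.
\end{theorem}

\begin{lemma}\label{cubic}
The conclusion of Theorem \ref{reduction} holds if \eqref{tartar} is valid and only $\langle\rho^{\gamma+1}+\rho W^2\rangle$ is known to be finite.
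\end{lemma}

\begin{proof}
We may assume that $\nu$ is not concentrated at the vacuum. Then there is a nonnegative $\psi_0\in C_c^\infty(\R)$ whose pair $(\eta_0,q_0)$ satisfies $\langle\eta_0\rangle>0$. We have $|q_0|\le CW\eta_0$, and $W\le C(1+c)$ wherever $\eta_0\ne0$. For bounded $\psi$, this gives
\[
|\eta^\psi|+|q^\psi|+|\eta_0q^\psi|+|\eta^\psi q_0|\le C\sup|\psi|\,\big(1+\rho^{\gamma+1}+\rho W^2\big).
\]
By dominated convergence, \eqref{tartar} with $\psi_1=\psi_0$ extends to all bounded continuous $\psi_2$. We take $\psi_2(\xi)=\operatorname{sign}(\xi)\min\{\xi^2,k^2\}$ and set $X_k:=\rho W\min\{W^2,k^2\}$, which is integrable. Lemma \ref{bounds}(b) yields
\[
\langle\eta_0\rangle\langle X_k\rangle\le C\,\langle\eta_0X_k\rangle+C\,\langle\rho W^2\rangle\,|\langle q_0\rangle|
\]
with $C$ independent of $k$.

If $\gamma\le3$, then $\mu=1$, and Lemma \ref{bounds}(a) gives $\eta_0X_k\le C\rho^2(1+c)^2\le C(1+\rho^{\gamma+1})$. If $\gamma>3$, it gives $\eta_0\le C\rho^{(1-\vartheta)/2}$, which tends to zero as $\rho\to\infty$. In this case $\eta_0X_k\le\delta X_k+C_\delta$ for every $\delta>0$. In both cases $\langle X_k\rangle$ is bounded in $k$. Hence $\langle\rho W^3\rangle<+\infty$.
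\end{proof}

The last tool is an interaction identity of Varadhan's type. Its use for conservation laws is developed by Golse and Perthame \cite{gp}. For $0<l\le1$ and periodic $g$, define
\[
\mathcal M_lg(x)=\frac1l\int_0^lg(x-y)\,dy,\qquad \mathcal K_lg(x)=\int_0^l\Big(1-\frac yl\Big)g(x-y)\,dy .
\]
Then $\partial_x\mathcal K_lg=g-\mathcal M_lg$, and $\mathcal M_1g$ is the mean value of $g$. Moreover,
\begin{equation}\label{kernel}
\|\mathcal M_lg\|_\infty\le l^{-1}\|g\|_1,\qquad \|\mathcal K_lg\|_\infty\le\min\big\{\|g\|_1,\ l^{1-1/\gamma}\|g\|_\gamma\big\}.
\end{equation}

\begin{lemma}\label{interaction}
If smooth functions satisfy $\partial_t\eta_i+\partial_xq_i=\e\,\partial_x^2\eta_i+S_i$ on $\overline{Q_T}$ for $i=1,2$, then
\begin{align*}
\iint q_2\,\mathcal M_l\eta_1={}&\iint(\eta_1q_2-\eta_2q_1)+2\e\iint\eta_2\,\partial_x\eta_1+\iint S_2\,\mathcal K_l\eta_1\\
&+\iint\eta_2\,\big(\mathcal M_lq_1-2\e\,\mathcal M_l\partial_x\eta_1+\mathcal K_lS_1\big)-\Big[\int_\T\eta_2\,\mathcal K_l\eta_1\,dx\Big]_{t=0}^{t=T}.
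\end{align*}
\end{lemma}

\begin{proof}
We have $\partial_t\mathcal K_l\eta_1=-(q_1-\mathcal M_lq_1)+\e\,\partial_x(\eta_1-\mathcal M_l\eta_1)+\mathcal K_lS_1$. Integration by parts gives
\[
\int_\T\partial_t\eta_2\,\mathcal K_l\eta_1\,dx=\int_\T\big(q_2\,(\eta_1-\mathcal M_l\eta_1)+\e\,\eta_2\,\partial_x(\eta_1-\mathcal M_l\eta_1)+S_2\,\mathcal K_l\eta_1\big)\,dx .
\]
We insert both into the time derivative of $\int_\T\eta_2\,\mathcal K_l\eta_1\,dx$ and integrate.
\end{proof}

\section{Analysis of the viscous equations and the dissipation bound}\label{REG}

For $0<\e\le1$, let $\mathsf Z_\e(\rho):=\mathsf Z(\rho)+(\e/\rho)\,\mathsf I$. With $b=\bar b+\alpha_x$ and $f:=-b\cdot j$, we consider
\begin{align}
\label{r1}\rho_t+(\rho u)_x&=\e\rho_{xx},\\
\label{r2}(\rho u)_t+(\rho u^2+p)_x&=\e(\rho u)_{xx}+f,\\
\label{r3}(\rho v)_t+(\rho uv)_x&=\e(\rho v)_{xx}+a\,j,\\
\label{r4}\e\,(\alpha_t-\alpha_{txx})+j&=b_x,\\
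\label{r5}\mathsf Z_\e(\rho)\,j&=\alpha_t+u\,b-a\,v .
\end{align}
Here $j$ is defined by \eqref{r5}, and \eqref{r4} relaxes the relation $j=b_x$. The initial values of $\rho$, $\sqrt\rho\,u$, $\sqrt\rho\,v$ and $\alpha$ are the convolutions of $\rho^0$, $\sqrt{\rho^0}u^0$, $\sqrt{\rho^0}v^0$ and $\alpha^0$ with the periodic heat kernel at time $\e$. They are smooth, the density is strictly positive with mass $M$, the energy is at most $E_0$, and
\begin{equation}\label{init}
\sqrt\e\,\|b(0)\|_{H^1}\le C .
\end{equation}
In this section we omit the index $\e$ on the solution.

\begin{lemma}\label{existence}
This problem has a unique global smooth solution with $\rho>0$. The mass is conserved, and for all $t$
\begin{equation}\label{diss}
\int_\T E(t)\,dx+\int_{Q_t}\Big(\frac{|j|^2}{\sigma(\rho)}+\e\rho\,(u_x^2+c_x^2)+\e\,|\alpha_t|^2+\e\,|b_t|^2\Big)\le E_0 .
\end{equation}
\end{lemma}

\begin{proof}
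\emph{Local existence.} Eliminating $j$ from \eqref{r4} gives
\[
\big(\e-\e\,\partial_x^2+\mathsf Z_\e^{-1}\big)\,\alpha_t=\alpha_{xx}-\mathsf Z_\e^{-1}(u\,b-a\,v).
\]
The matrix $\mathsf Z_\e^{-1}$ has a positive symmetric part, so the operator on the left is coercive on $H^1$. For $k\ge1$ and positive $\rho\in H^k$, it is an isomorphism from $H^{k+1}$ onto $H^{k-1}$.

Consider states $(\rho,\rho u,\rho v;\alpha)\in H^k\times H^{k+1}$ with $\min\rho>0$. Then $\alpha_t\in H^{k+1}$ is a locally Lipschitz function of the state. The same holds, with values in $H^{k-1}$, for the nonlinear terms of \eqref{r1}--\eqref{r3}. Duhamel's formula and the contraction principle give a unique local solution. By the usual product and composition estimates, these maps grow at most linearly in the norm of order $k$, as long as $1/\rho$ and the norm of order one stay bounded. So the solution is smooth, and it persists as long as these two quantities are bounded.

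\emph{Energy.} Since $\int z^2d\omega=\vartheta/\gamma$, the choice $\psi(\xi)=\xi^2/2$ gives $\eta^\psi=\frac12\rho u^2+p/(\gamma-1)$, $\ell^\psi=u$ and $D^\psi=\rho(u_x^2+c_x^2)$. From \eqref{r1} and \eqref{r3},
\[
\frac{d}{dt}\int_\T\tfrac12\rho|v|^2\,dx=\int_\T\big(a\,j\cdot v-\e\rho|v_x|^2\big)\,dx .
\]
By \eqref{r5}, the power of the forces is $uf+a\,j\cdot v=j\cdot\alpha_t-\mathsf Z_\e j\cdot j$, and $\mathsf Z_\e j\cdot j=(1/\sigma+\e/\rho)|j|^2$. Testing \eqref{r4} with $\alpha_t$ gives
\[
\int_\T j\cdot\alpha_t\,dx=-\frac{d}{dt}\,\tfrac12\|b\|_2^2-\e\|\alpha_t\|_2^2-\e\|b_t\|_2^2 .
\]
These identities imply \eqref{diss}.

\emph{The magnetic field.} The function $B:=b+\e b_t$ has mean value $\bar b$, and $B_x=j+\e\alpha_t$. By \eqref{robust} and \eqref{diss}, on any bounded interval of existence,
\begin{equation}\label{Bbound}
\|j\|_{L^2_tL^r}+\|B\|_{L^2_tW^{1,r}}\le C
\end{equation}
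with $C$ independent of $\e$. Moreover,
\begin{equation}\label{bformula}
b(t)=e^{-t/\e}\,b(0)+\frac1\e\int_0^te^{-(t-t')/\e}B(t')\,dt' .
\end{equation}

\emph{Continuation.} Now fix $\e$ and a bounded interval of existence. By \eqref{bformula}, $b$ is bounded, and by \eqref{diss}, $\alpha_t\in L^2_tL^\infty$. From \eqref{r5},
\[
|j|/\rho\le\e^{-1}|\mathsf Z_\e j|\le C_\e\,(|\alpha_t|+|u|+|v|).
\]
With $\mathcal L:=\partial_t+(u-2\e\rho_x/\rho)\,\partial_x-\e\,\partial_x^2$, a direct computation gives
\[
(\mathcal L\pm\vartheta c\,\partial_x)(c\pm u)=\pm\frac f\rho-\e\,\vartheta(\vartheta+1)\rho^{\vartheta-2}\rho_x^2,\qquad \mathcal Lv=\frac{a\,j}{\rho}.
\]
The maximum principle and Gronwall's lemma bound $c+|u|$ and $v$. Next, $y:=-\ln\rho$ satisfies
\[
y_t-\e y_{xx}=u_x-uy_x-\e y_x^2\le u_x+\frac{u^2}{4\e}.
\]
As is classical for this viscosity, Duhamel's formula now gives
\[
y(t)\le\max y(0)+C\sqrt{t/\e}\,\sup|u|+\frac{t}{4\e}\sup u^2,
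\]
so $1/\rho$ is bounded. We now know that $j\in L^2_tL^\infty$. Hence $B\in L^2_tH^1$, and \eqref{bformula} bounds $\alpha$ in $L^\infty_tH^2$. Finally, we test \eqref{r1}--\eqref{r3} with $-\partial_x^2(\rho,\rho u,\rho v)$. The flux Jacobian is bounded, so Gronwall's lemma bounds $(\rho,\rho u,\rho v)$ in $L^\infty_tH^1$. The solution is therefore global.
\end{proof}

From \eqref{r1} and \eqref{r5} we obtain the viscous form of \eqref{ohm},
\begin{equation}\label{ohme}
(\rho\alpha)_t+(\rho u\alpha)_x=\frac{\rho}{\sigma(\rho)}\,j+\beta\,\mathsf Jj+a\,\rho v-\rho u\,\bar b+\e j+\e(\rho_x\alpha)_x-\e\rho_x\alpha_x .
\end{equation}

\begin{lemma}\label{uniform}
Fix $T>0$. The following statements hold as $\e\to0$.
\begin{enumerate}[(1)]
\item The field $b$ is bounded in $L^2_tW^{1,r}$. For some $s>1$, both $|b|^2$ and $f$ are bounded in $L^s(Q_T)$. Moreover, $f+\frac12\partial_x|b|^2\to0$ in the sense of distributions.
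\item The functions $\e\rho_x$, $\e\rho u_x$, $\e\rho c_x$ tend to zero in $L^2_tL^r$, and $\e\iint\rho^{\gamma+2}\to0$.
\item The density is bounded in $L^{\gamma+1}(Q_T)$.
\item The potential $\alpha$ is bounded in $L^\infty_tH^1$, and $(\rho\alpha)_t$ is bounded in $L^1_tH^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1). The first claim follows from \eqref{init}, \eqref{Bbound}, \eqref{bformula} and Young's inequality for convolutions. We use the Gagliardo--Nirenberg inequality
\[
\|g\|_\infty\le C\,\|g\|_2^{1-\tau}\|g\|_{W^{1,r}}^\tau,\qquad\tau=\frac{r}{3r-2}<1 .
\]
It bounds $b$ in $L^{2/\tau}_tL^\infty$, and hence $f$ in $L^{2/(1+\tau)}_tL^r$. The function $\e b_t=B-b$ is bounded in $L^2_tW^{1,r}$ and tends to zero in $L^2(Q_T)$. By the same inequality, it tends to zero in $L^2_tL^\infty$. The last claim now follows from
\[
f+\tfrac12\partial_x|B|^2=\e\,b_t\cdot B_x+\e\,b\cdot\alpha_t ,
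\]
since the right-hand side and $|B|^2-|b|^2$ tend to zero in $L^1(Q_T)$.

Ad (2). By \eqref{r1},
\[
\frac{d}{dt}\int_\T\rho\ln\rho\,dx+\e\int_\T\frac{\rho_x^2}{\rho}\,dx=-\int_\T\rho u_x\,dx ,
\]
and $\iint\rho|u_x|\le C\e^{-1/2}$ by \eqref{diss}. Thus $\e^2\iint(\rho_x^2/\rho+\rho u_x^2+\rho c_x^2)\le C\sqrt\e$. Since $\sqrt\rho$ is bounded in $L^\infty_tL^{2\gamma}$, the first claim follows. Next, $g:=\rho^{\gamma/2}$ satisfies $g_x^2=C\rho c_x^2$ and $\|g\|_\infty^2\le\|g\|_2^2+2\|g\|_2\|g_x\|_2$. Hence $\e\int_0^T\|\rho\|_\infty^{2\gamma}\,dt\le C$, and
\[
\e\iint\rho^{\gamma+2}\le C\e\int_0^T\|\rho\|_\infty^2\,dt\le C\e^{1-1/\gamma}.
\]

Ad (3). This is the periodic version of the estimate in \cite{lw,cp}. We apply Lemma \ref{interaction} with $l=1$, $\eta_1=\rho$ and $\eta_2=\rho u$. Then $\eta_1q_2-\eta_2q_1=\kappa\rho^{\gamma+1}$, $S_1=0$ and $S_2=f$. The viscous term satisfies
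\[
\Big|2\e\iint\rho u\rho_x\Big|=\e\,\Big|\iint\rho^2u_x\Big|\le C\Big(\e\iint\rho^3\Big)^{1/2},
\]
which is bounded by (2). All other terms are bounded by \eqref{kernel}, \eqref{diss} and (1).

Ad (4). By \eqref{growth} and (3), both factors of $\frac{\rho}{\sqrt\sigma}\,\frac{j}{\sqrt\sigma}$ are bounded in $L^2(Q_T)$. By (1) and (2), $\e\rho_x\alpha_x\to0$ in $L^1(Q_T)$. Integrating \eqref{ohme} over $Q_t$, we see that $\int_\T\rho\alpha\,dx$ is bounded. The oscillation of $\alpha(\cdot,t)$ is at most $\|\alpha_x\|_2\le C$, and $M>0$. So $\alpha$ is bounded in $L^\infty_tH^1$. The bound for $(\rho\alpha)_t$ then follows from \eqref{ohme}.
\end{proof}

\section{Proof of the main result}\label{PROOF}

We denote the solutions of Lemma \ref{existence} by $\rho^\e,u^\e,v^\e,\alpha^\e$. We fix $T$ and extract subsequences without changing the notation. A diagonal argument over $T\in\mathbb N$ gives the global statement.

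\medskip
\paragraph{\bf Compactness of density and momentum.}
Let $\psi\in C_c^\infty(\R)$. By Lemma \ref{balance}, \eqref{diss} and Lemma \ref{uniform}(1), the source $S^\psi$ is bounded in $L^1(Q_T)$. Since $r<2$, it is relatively compact in $W^{-1,r}(Q_T)$. Differentiation of \eqref{pairs} gives
\begin{equation}\label{etax}
|\partial_x\eta^\psi|\le C_\psi\,\big(|\rho_x|+\rho|u_x|+\rho|c_x|\big),
\end{equation}
so $\e\,\partial_x\eta^\psi\to0$ in $L^r(Q_T)$ by Lemma \ref{uniform}(2). Thus $\partial_t\eta^\psi+\partial_xq^\psi$ is relatively compact in $W^{-1,r}(Q_T)$.

By Lemma \ref{bounds}(a), $|\eta^\psi|+|q^\psi|\le C\rho\,(1+c)^{1/2}$. By Lemma \ref{uniform}(3), this is bounded in $L^{s'}(Q_T)$ for $s'=(2+2\vartheta)/(1+\vartheta/2)>2$. By interpolation, $\partial_t\eta^\psi+\partial_xq^\psi$ is relatively compact in $H^{-1}_{\rm loc}(Q_T)$.

Let $\nu_{x,t}$ be a Young measure of $(\rho^\e,m^\e)$, where $m^\e:=\rho^\e u^\e$. This sequence is bounded in $L^r(Q_T)$. By lower semicontinuity, $\rho^{\gamma+1}+m^2/\rho$ is $\nu_{x,t}$-integrable for almost all $(x,t)$. Here $m^2/\rho$ is read as $+\infty$ if $\rho=0\ne m$. So $\nu_{x,t}$ is a probability measure on $\mathbb H$ with $\langle\rho^{\gamma+1}+\rho W^2\rangle<+\infty$. The functions $\eta^\psi,q^\psi$, extended by zero to $\rho=0$, are continuous in $(\rho,m)$, and their products are equi-integrable. The div-curl lemma \cite{murat,tartar} therefore gives \eqref{tartar} almost everywhere, first for a countable dense set of functions $\psi_1,\psi_2$, and then for all.

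By Lemma \ref{cubic}, $\nu_{x,t}$ is a Dirac mass. Hence there are $\rho\ge0$ and $u$, with $u=0$ on $Q^0$, such that
\begin{equation}\label{strong}
\rho^\e\to\rho\ \text{ in }L^2(Q_T)\cap L^\gamma(Q_T),\qquad \rho^\e u^\e\to\rho u\ \text{ in }L^1(Q_T),
\end{equation}
and almost everywhere. In particular, $u^\e\to u$ almost everywhere in $Q^+$. The limit density belongs to $L^{\gamma+1}(Q_T)$ and has mass $M$ for almost all $t$.

\medskip
\paragraph{\bf Compactness of the magnetic field.}
We may assume that $\alpha^\e\to\alpha$ weakly-$*$ in $L^\infty_tH^1$ and that $b^\e\to b=\bar b+\alpha_x$ weakly in $L^2_tW^{1,r}$. By \eqref{r4}, \eqref{diss} and \eqref{Bbound}, $j^\e\to j:=b_x$ weakly in $L^2_tL^r$. Let $d$ be the weak limit of $j^\e/\sqrt{\sigma(\rho^\e)}$ in $L^2(Q_T)$. By \eqref{growth} and \eqref{strong}, $\sqrt{\sigma(\rho^\e)}$ and $\rho^\e/\sqrt{\sigma(\rho^\e)}$ converge strongly in $L^2(Q_T)$. Therefore
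\begin{equation}\label{current}
j=\sqrt{\sigma(\rho)}\,d,\qquad \frac{\rho^\e}{\sigma(\rho^\e)}\,j^\e\to\frac{\rho}{\sigma(\rho)}\,j\quad\text{weakly in }L^1(Q_T).
\end{equation}

The sequence $\rho^\e\alpha^\e$ is bounded in $L^\infty_tL^\gamma$, and $L^\gamma(\T)$ embeds compactly into $H^{-1}(\T)$. By Lemma \ref{uniform}(4) and the Aubin--Lions lemma \cite[Corollary 4]{simon}, it converges strongly in $L^2_tH^{-1}$. By \eqref{strong}, the limit is $\rho\alpha$. Pairing with $\alpha^\e$ gives $\iint\rho^\e|\alpha^\e|^2\to\iint\rho|\alpha|^2$. Thus the uniformly bounded functions $g^\e:=\alpha^\e-\alpha$ satisfy $\iint\rho|g^\e|^2\to0$, and so they tend to zero in $L^1(Q^+)$.

To pass to the derivative, we use for $0<l<1$ the inequality
\[
|g^\e_x(x,t)|\le l^{-1}\big(|g^\e(x+l,t)|+|g^\e(x,t)|\big)+l^{1-1/r}\,\|g^\e_{xx}(t)\|_r .
\]
We integrate it over $Q^+_l:=\{(x,t)\in Q^+:(x+l,t)\in Q^+\}$, and use the $L^2$ bound for $g_x^\e$ on the rest of $Q^+$. This gives
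\[
\limsup_{\e\to0}\int_{Q^+}|b^\e-b|\le C\,l^{1-1/r}+C\,|Q^+\setminus Q^+_l|^{1/2}.
\]
Translations are continuous in $L^1$, so the right-hand side tends to zero with $l$. We may thus assume that $b^\e\to b$ almost everywhere in $Q^+$. By Lemma \ref{uniform}(1), there are $\mathcal B,\bar f\in L^s(Q_T)$ such that, weakly in $L^s(Q_T)$,
\begin{equation}\label{magdefect}
\tfrac12|b^\e|^2\to\tfrac12|b|^2+\mathcal B,\qquad f^\e\to\bar f=-\partial_x\big(\tfrac12|b|^2+\mathcal B\big).
\end{equation}
Here $\mathcal B\ge0$, and $\mathcal B=0$ on $Q^+$.

For $\psi\in\Psi$, let $F^\psi$ be a weak limit point of $\ell^\psi(\rho^\e,u^\e)\,f^\e$ in $L^s(Q_T)$. By Egorov's theorem, $\ell^\psi(\rho^\e,u^\e)\,b^\e$ converges uniformly, with a bounded limit, on subsets of $Q^+$ of nearly full measure. Since $j^\e$ converges weakly, we obtain
\begin{equation}\label{force}
F^\psi=-\ell^\psi(\rho,u)\,b\cdot j\quad\text{and}\quad\bar f=-b\cdot j\qquad\text{almost everywhere in }Q^+ .
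\end{equation}

\medskip
\paragraph{\bf The defect of the momentum flux.}
The functions $\sqrt{\rho^\e}\,u^\e_\pm$ are bounded in $L^\infty_tL^2$. On $Q^+$ they converge almost everywhere, hence weakly in $L^2(Q^+)$. Let $R_\pm\ge0$ be the weak-$*$ limits of $(\sqrt{\rho^\e}\,u^\e_\pm-\sqrt\rho\,u_\pm)^2$ as measures on $\overline{Q_T}$, and let $R:=R_++R_-$. Expanding the squares, we find that
\begin{equation}\label{Rdef}
\rho^\e(u^\e_\pm)^2\to\rho u_\pm^2+R_\pm,\qquad(\sqrt{\rho^\e}\,u^\e-\sqrt\rho\,u)^2\to R\qquad\text{weakly-}* .
\end{equation}
The energy bound gives $R(\T\times I)\le C|I|$ for every time interval $I$.

The right-hand side in Lemma \ref{bounds}(c) converges in $L^1(Q_T)$ by \eqref{strong}, and its limit vanishes on $Q^0$. So for $\psi\in\Psi$, by dominated convergence,
\begin{equation}\label{fluxlimit}
\begin{aligned}
\eta^\psi(\rho^\e,u^\e)&\to\eta^\psi(\rho,u)&&\text{in }L^1(Q_T),\\
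q^\psi(\rho^\e,u^\e)&\to G^\psi:=q^\psi(\rho,u)+\psi'(+\infty)R_++\psi'(-\infty)R_-&&\text{weakly-}* .
\end{aligned}
\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{defect}
Let $\delta:=\limsup_{\e\to0}\int_{Q^0}|f^\e|$.
\begin{enumerate}[(1)]
\item The distributions $\partial_xR_\pm$ are measures of total variation at most $2\delta$, and $R_\pm\in L^1(Q_T)$.
\item $R_\pm=0$ almost everywhere in $Q^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one of the two signs. Choose a smooth convex $\phi$ with $\phi(\xi)=0$ for $\xi\le1$ and $\phi(\xi)=\xi-2$ for $\xi\ge3$. For $k\ge1$, let $\psi_k(\xi):=k\,\phi(\pm\xi/k)$, so that $\psi_k\in\Psi$. We write $\eta_k,q_k,\ell_k,D_k,S_k$ for the associated quantities. They vanish where $W\le k$, and
\begin{equation}\label{tail}
0\le\eta_k\le\rho W,\qquad|q_k|\le C\rho W^2,\qquad|\ell_k|\le1 .
\end{equation}
In particular, $\sup_t\|\eta_k^\e\|_1\le C/k$. Since $D_k^\e\ge0$, integration of \eqref{entbal} over $Q_T$ bounds $\e\iint D_k^\e$ by $C/k+\iint|\ell_k^\e f^\e|$. Hence
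\begin{equation}\label{Sk}
\iint|S_k^\e|\le\frac Ck+2\int_{\{W^\e>k\}}|f^\e|\le C .
\end{equation}

Ad (1). On $Q^+$ we have $W^\e\to W$ almost everywhere, and $f^\e$ is bounded in $L^s(Q_T)$. Therefore
\[
\limsup_{\e\to0}\iint|S_k^\e|\le\frac Ck+2\delta+C\,\big|Q^+\cap\{W\ge k\}\big|^{1-1/s}.
\]
By \eqref{entbal} and \eqref{fluxlimit}, the distribution $\partial_t\eta_k(\rho,u)+\partial_x\big(q_k(\rho,u)\pm R_\pm\big)$ is a measure whose total variation obeys the same bound. As $k\to\infty$, the functions $\eta_k(\rho,u)$ and $q_k(\rho,u)$ tend to zero in $L^1(Q_T)$ by \eqref{tail}. This proves the first claim.

Now convolve $R_\pm$ in $x$ with a smooth probability density supported in $[-l,l]$. The result is a bounded function, because $R(\T\times I)\le C|I|$. It differs from $R_\pm$ by at most $2\delta l$ in total variation. Letting $l\to0$, we see that $R_\pm\in L^1(Q_T)$.

Ad (2). Fix $0<l\le1$ and $K\ge1$. Choose a smooth $\psi_0$ with $0\le\psi_0\le1$, equal to one on $[-K,K]$ and supported in $[-2K,2K]$. Its entropy $\eta_0$ satisfies
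\begin{equation}\label{anchor}
0\le\eta_0\le\rho,\qquad\rho-\eta_0\le\rho W^2/K^2 .
\end{equation}
We apply Lemma \ref{interaction} with $\eta_0^\e$ as the first entropy and $\eta_k^\e$ as the second, where $k\ge6K$. We estimate the terms on its right-hand side, omitting the index $\e$.

In the first two terms, the integrand vanishes unless $|u|\le2K+c$ and $W>k$. These two conditions imply $c\ge k/3\ge2K$ and $W\le3c$. By Lemma \ref{bounds}(a), \eqref{tail} and Lemma \ref{uniform}(3),
\[
\iint|\eta_0q_k-\eta_kq_0|\le C_K\int_{\{c\ge k/3\}}\rho^2c^{2-\mu}\le C_K\,k^{-\mu}\iint\rho^{\gamma+1}\le C_K\,k^{-\mu}.
\]
On the same set, $|\rho_x|=\rho|c_x|/(\vartheta c)\le C\rho|c_x|$. So \eqref{etax} and \eqref{diss} give
\[
\e\iint|\eta_k\,\partial_x\eta_0|\le C_K\,\e\iint\rho^2c\,(|u_x|+|c_x|)\le C_K\Big(\e\iint\rho^{\gamma+2}\Big)^{1/2},
\]
which tends to zero with $\e$. By \eqref{kernel}, \eqref{Sk} and \eqref{anchor}, the third term obeys
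\[
\iint|S_k\,\mathcal K_l\eta_0|\le C\,l^{1-1/\gamma},
\]
with $C$ independent of $K$ and $k$. The remaining terms contain the factor $\eta_k$, and $\sup_t\|\eta_k\|_1\le C/k$. The functions $q_0$, $\e\,\partial_x\eta_0$ and $S_0$ are bounded in $L^1(Q_T)$ for fixed $K$. By \eqref{kernel}, these terms are at most $C_{K,l}/k$.

On the left-hand side, we replace $\mathcal M_l\eta_0$ by $\mathcal M_l\rho$. By \eqref{kernel}, \eqref{tail} and \eqref{anchor}, the error is at most $C/(lK^2)$. Altogether,
\begin{equation}\label{key}
\limsup_{\e\to0}\Big|\iint q_k^\e\,\mathcal M_l\rho^\e\Big|\le C_{K,l}\,k^{-\mu}+\frac{C}{lK^2}+C\,l^{1-1/\gamma}.
\end{equation}
For fixed $l$, the sequence $\mathcal M_l\rho^\e$ is bounded in $L^\infty_tW^{1,\gamma}$. By \eqref{r1}, its time derivative is bounded in $L^\infty_tH^{-3}$. So it converges uniformly on $\overline{Q_T}$, again by \cite[Corollary 4]{simon}. By \eqref{fluxlimit}, the integral in \eqref{key} tends to $\iint(q_k(\rho,u)\pm R_\pm)\,\mathcal M_l\rho$. We let first $k\to\infty$ and then $K\to\infty$, and obtain
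\[
\iint R_\pm\,\mathcal M_l\rho\le C\,l^{1-1/\gamma}.
\]
As $l\to0$, we have $\mathcal M_l\rho\to\rho$ almost everywhere. Fatou's lemma gives $\iint R_\pm\,\rho=0$.
\end{proof}

\paragraph{\bf Limit passage.}
Let $\zeta$ be the weak limit of $\zeta^\e:=\sqrt{\rho^\e}\,v^\e$ in $L^2(Q_T)$. We set $v:=\zeta/\sqrt\rho$ on $Q^+$ and $v:=0$ on $Q^0$. Then $\rho^\e v^\e\to\rho v$ weakly in $L^1(Q_T)$. We split
\[
\rho^\e u^\e v^\e=\sqrt\rho\,u\,\zeta^\e+(\sqrt{\rho^\e}\,u^\e-\sqrt\rho\,u)\,\zeta^\e .
\]
The first term converges weakly to $\rho uv$. By \eqref{Rdef}, the weak-$*$ limit $\mathcal S$ of the second satisfies $|\int\varphi\cdot d\mathcal S|\le C(\iint R|\varphi|^2)^{1/2}$ for continuous $\varphi$. By the Riesz theorem, $\mathcal S=R\,g$ with $\iint R|g|^2<+\infty$. So $\mathcal S$ is an integrable function, and it vanishes wherever $R$ does. We define
\[
\Pi:=\rho u^2+p(\rho)+\tfrac12|b|^2+R+\mathcal B,\qquad\Theta:=\rho uv-a\,b+\mathcal S .
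\]

We check the definition of a generalised solution. Property (i) follows from the bounds above and from \eqref{current}.

For (ii), we multiply \eqref{diss} by a nonnegative continuous function of $t$, integrate, and pass to the limit. We use \eqref{strong}, \eqref{magdefect}, \eqref{Rdef} and weak lower semicontinuity, together with $\rho|v|^2\le|\zeta|^2$ and $|j|^2/\sigma(\rho)\le|d|^2$. The limit energy exceeds $E$ by at least $\frac12R+\mathcal B\ge\frac12\Pi'$. This gives \eqref{energyineq}.

The initial values of $\rho^\e$ converge in $L^\gamma(\T)$, and those of $\rho^\e u^\e$, $\rho^\e v^\e$ and $\rho^\e\alpha^\e$ converge in $L^1(\T)$. As in \eqref{fluxlimit}, the initial values of $\eta^\psi$ converge in $L^1(\T)$ for $\psi\in\Psi$. We can thus pass to the limit in \eqref{r1}--\eqref{r3}, which gives \eqref{mass} and \eqref{weakmom}. In \eqref{ohme}, the products on the left converge by \eqref{strong} and the weak-$*$ convergence of $\alpha^\e$ in $L^\infty(Q_T)$. The first term on the right converges by \eqref{current}, and the last three tend to zero by \eqref{Bbound} and Lemma \ref{uniform}. This proves (iii).

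For (iv), we drop the term $\e D^\psi\ge0$ in \eqref{entbal} and use \eqref{fluxlimit}. The flux $G^\psi$ is integrable by Lemma \ref{defect}(1). Finally, (v) follows from Lemma \ref{defect}(2), from \eqref{force}, and from $\mathcal B=0$ on $Q^+$. This proves part (a) of Theorem \ref{MAIN}.

\medskip
\paragraph{\bf The insulating vacuum.}
Assume now (B3). Then $\sigma(\rho^\e)\to0$ in $L^1(Q^0)$, and by \eqref{diss}
\[
\int_{Q^0}|j^\e|\le\Big(E_0\int_{Q^0}\sigma(\rho^\e)\Big)^{1/2}\to0 .
\]
Since $b^\e$ is bounded in $L^2(Q_T)$, the force $f^\e$ tends to zero in measure on $Q^0$. It is bounded in $L^s(Q_T)$, so it tends to zero in $L^1(Q^0)$. Thus $\delta=0$, and $j$, $\bar f$ and $F^\psi$ vanish on $Q^0$. In particular, \eqref{force} holds almost everywhere in $Q_T$.

Lemma \ref{defect}(1) now gives $\partial_xR_\pm=0$. Since $\bar f=-b\cdot j=-\frac12\partial_x|b|^2$, \eqref{magdefect} gives $\partial_x\mathcal B=0$. So $R_\pm$ and $\mathcal B$ depend only on time. They vanish on $Q^+$, and almost every time section of $Q^+$ has positive measure, because $M>0$. Hence $R_\pm=\mathcal B=0$, and then $\mathcal S=0$. This shows that \eqref{closure} holds almost everywhere in $Q_T$. The strong convergence of $\sqrt{\rho^\e}\,u^\e$ and $b^\e$ follows from \eqref{Rdef} and \eqref{magdefect}. The proof of Theorem \ref{MAIN} is complete. \qed

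\begin{proof}[Proof of Remark \ref{rem:ind}]
Let $\rho$ be bounded below by a positive constant on an open set $O$. By (iii) and (v), the equations \eqref{mass}--\eqref{trans} hold in $O$. Set $m=\rho u$, and write the right-hand side of \eqref{ohm} in $O$ as $\rho g$, with $g=\mathsf Z(\rho)j+av-u\bar b$. An index $l$ denotes convolution in $x$ with a standard even mollifier $\chi_l$. By \eqref{mass} and \eqref{ohm}, the function $\alpha^l:=(\rho\alpha)_l/\rho_l$ satisfies, locally in $O$,
\[
\rho_l\,\partial_t\alpha^l=(\rho g)_l-\int\chi_l'(x-y)\,m(y)\,\big(\alpha(y)-\alpha^l(x)\big)\,dy .
\]
For almost all $t$, the function $\alpha(\cdot,t)$ is $C^1$. Let $x$ be a Lebesgue point of $\rho(\cdot,t)$ and $m(\cdot,t)$. Then $\alpha(y)-\alpha^l(x)=\alpha_x(x)(y-x)+o(l)$ for $|y-x|\le l$, and the integral tends to $m\alpha_x$. It is bounded by $C\|\alpha_x(t)\|_\infty\,l^{-1}\int_{x-l}^{x+l}|m|\,dy$, which converges in $L^1(Q_T)$. Hence $\partial_t\alpha^l\to g-u\alpha_x$ in $L^1_{\rm loc}(O)$. Since $\alpha^l\to\alpha$ locally uniformly, this proves \eqref{ohm0}. Differentiation in $x$ gives \eqref{ind}.
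\end{proof}

\end{document}
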